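\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OP}{\Omega_{\Phi}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Stab}{\operatorname{Stab}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Tame substitution tiling spaces]{Stacks of tiles and the tameness of substitution tiling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Substitution tiling, tame system, null system, Rauzy fractal}
\subjclass[2020]{Primary 37B52, 37B05}

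\maketitle

\begin{abstract}
We determine when the translation action on a substitution tiling space is tame. In every dimension, and for every linear expansion, the action is tame if and only if it is null. This happens exactly when the spectrum is pure discrete and the windows of the substitution have only finitely many germs, up to translation. The proof uses the finitely many stacks of tiles that lie over nearby points of the maximal equicontinuous factor. As a consequence, the dilation of a tame self-similar tiling space is an integer or a quadratic unit. In dimension one, the action is tame if and only if the maximal equicontinuous factor map is one-to-one over all but finitely many orbits.
\end{abstract}

\section{Introduction}

The long-range order of a tiling of $\R^n$ is reflected in the translation action on its tiling space $\Omega$. One measures this order by comparing $\Omega$ with its maximal equicontinuous factor, $g:\Omega\to\T_{max}$. For tilings made by a substitution, the action has pure discrete spectrum precisely when $g$ is one-to-one almost everywhere. That is a statement about typical fibers. It says nothing about how complicated the exceptional fibers can be.

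Two finer properties do see these fibers. Let $Y_0,Y_1$ be disjoint closed subsets of $\Omega$. A set $I\subset\R^n$ is an {\em independence set} for this pair if, for every finite $F\subset I$ and every $\epsilon:F\to\{0,1\}$, some $T\in\Omega$ has $T-v\in Y_{\epsilon(v)}$ for all $v\in F$. The space $\Omega$ is {\em tame} if no pair has an infinite independence set. It is {\em null} if, for each pair, the independence sets have bounded size. Tameness is one side of a basic dichotomy: the Ellis semigroup of a tame system has cardinality at most $2^{\aleph_0}$, and that of any other compact metric system has cardinality $2^{2^{\aleph_0}}$ (\cite{GM}, \cite{KL}). The null systems are those with zero topological sequence entropy. They are tame, but the converse fails even for Toeplitz shifts (\cite{KL}).

\begin{question}\label{Q}
Which substitution tiling spaces are tame? Is every tame one null?
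\end{question}

A tame tiling space has pure discrete spectrum (\cite{H}, \cite{KL}, \cite{G}; see also \cite{FGJO}). Under this condition the tilings can be obtained by cut-and-project (\cite{L}): the positions of the tiles of type $i$ are selected by a compact {\em window} $R_i$, or Rauzy fractal, in an internal group $H$. Aujogue showed that almost canonical model sets, whose windows are polytopes, are tame (\cite{A}; see \cite{ABKL} for a survey). For one-dimensional substitutions of constant length, Fuhrmann, Kellendonk and Yassawi \cite{FKY} answered the first part of Question \ref{Q}: tameness amounts to having only countably many orbits of exceptional fibers. Gr\"oger and Krawczyk \cite{GK} answered the second part in that setting. We know of no earlier criterion that covers fractal windows with an irrational expansion, or all substitutions in higher dimensions. There the size of the set of exceptional fibers is no longer decisive, as polygonal windows show.

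The {\em germ} of a window $R$ at $h\in H$ is the germ at $0$ of the set $R-h$. A polytope has finitely many germs, and a disk has uncountably many. We answer Question \ref{Q} as follows (Theorems \ref{main} and \ref{dilation} in the text).

\medskip
\noindent{\bf Theorem}: Let $\Phi$ be a primitive, non-periodic tile substitution of $\R^n$ with finite local complexity. Then $\OP$ is tame if and only if it is null, and this is the case if and only if $\OP$ has pure discrete spectrum and each window has only finitely many germs. If $\OP$ is tame and the expansion is multiplication by a scalar $\lambda>1$, then $\lambda$ is an integer or a quadratic unit.
\medskip

Every integer greater than one and every quadratic Pisot unit occurs. The theorem concerns tiling spaces with their natural tile shapes. It applies to symbolic substitutions of constant length or of Pisot type (Corollary \ref{subshift}), but we do not treat the shift action of a symbolic substitution with an arbitrary matrix.

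The method comes from Barge \cite{B}, who studies the factors between a Pisot tiling space and $\T_{max}$. He superimposes tilings from one fiber of $g$ and groups overlapping tiles that coincide after substitution into {\em stacks}. By a finiteness result of \cite{BK}, there are finitely many kinds of stack. We apply this device to nearby fibers, and find that a stack determines the appearance of a window at a given place and scale. Some appearance must therefore recur as we zoom in on a point. If it recurs around two different points, then either the window is locally invariant under their difference, or the two recurrences can be chosen freely at infinitely many scales and read back by translations. The second alternative gives an infinite independence set. The first gives finitely many germs, and then a polynomial bound on the number of patterns. Building an independence set from two cycles is the strategy of \cite{FKY}, and the finiteness of local appearances is familiar from neighbor and boundary graphs (\cite{BG}, \cite{ST}).

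\section{Preliminaries}

Tiles are marked compact sets equal to the closures of their interiors. Substitutions are assumed primitive, non-periodic, and of finite local complexity. If $\Phi$ has linear expansion $\Lambda$, then $\Phi(\tau+v)=\Phi(\tau)+\Lambda v$ for each tile $\tau$. The space $\OP$ is compact, translation on it is minimal and uniquely ergodic, and $\Phi$ acts on it as a homeomorphism (\cite{AP}). The inverse of $\Phi$ is local (\cite{S1}): for each $k$, if $T$ and $T'$ agree on a large enough ball about $0$, then $\Phi^{-k}(T)$ and $\Phi^{-k}(T')$ share a tile.

Let $\Xi$ be the set of {\em return vectors}, that is, of those $x$ for which some $T\in\OP$ contains both a tile $\tau$ and $\tau+x$. Then $\Lambda\Xi\subset\Xi$. Let $\Gamma$ be the group generated by $\Xi$, and put $\cL:=\bigcup_k\Lambda^{-k}\Gamma$. The relatively dense set $\Xi$ is a {\em Meyer set} if $\Xi-\Xi$ is uniformly discrete. As in \cite{B}, the {\em coincidence rank} $cr(\Phi)$ is the least cardinality of a fiber of the maximal equicontinuous factor map. We will use the following known facts.

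\begin{theorem}\label{tools}
Let $\Phi$ be a substitution as above.
\begin{enumerate}
\item If $\OP$ is tame, then it has pure discrete spectrum.
\item If $\OP$ has pure discrete spectrum, then $\Xi$ is a Meyer set.
\item If $\Xi$ is a Meyer set, then $\OP$ has pure discrete spectrum if and only if $cr(\Phi)=1$.
\item If $\Xi$ is a Meyer set, then $\Gamma$ is finitely generated, and there is a linear map $L:\R^n\to\Gamma\otimes\R$ such that $x\otimes1-Lx$ is bounded for $x\in\Xi$.
\item If $\Lambda=\lambda I$ with $\lambda>1$, and $\OP$ has a nonconstant eigenfunction, then $\lambda$ is a Pisot number.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) holds for all minimal actions of abelian groups (\cite{H}, \cite{KL}, \cite{G}). For (2) see \cite{LS}. Statement (3) is proved in \cite{BK}, the eigenfunctions being continuous by \cite{S2}. Statement (4) is the almost linearity of the address map of a Meyer set (\cite{La}). For (5) see \cite{S2}.
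\end{proof}

Replacing $\Phi$ by a power changes neither $\OP$ nor $\Xi$. After doing so and translating the prototiles $\rho_1,\ldots,\rho_m$, we may assume that each $\Phi(\rho_j)$ contains tiles of all types, that $\rho_1$ is an interior tile of $\Phi(\rho_1)$, and that the fixed tiling $T_0:=\bigcup_k\Phi^k(\rho_1)$ contains every $\rho_i$. Write
$$\cM_i:=\{x:\rho_i+x\in T_0\},\qquad D_{ij}:=\{u:\rho_i+u\in\Phi(\rho_j)\}.$$
Then $D_{ij}\subset\cM_i\subset\Xi$ and $\cM_i=\bigcup_j(D_{ij}+\Lambda\cM_j)$.

For the rest of this section, and in the next one up to Theorem \ref{main}, we assume that $\Xi$ is a Meyer set. The next two lemmas are a version of the usual cut-and-project description (compare \cite{L}, \cite{Si}, \cite{BK}). We prove them in order to avoid any restriction on $\Lambda$.

\begin{lemma}\label{internal}
There are a locally compact abelian group $H$, an automorphism $A$ of $H$, a homomorphism $x\mapsto x^*$ from $\cL$ to $H$ with dense image, and an invariant metric $|h-h'|$ on $H$ with compact closed balls, such that:
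\begin{enumerate}
\item $(\Lambda x)^*=Ax^*$, and $|Ah|=\theta|h|$ for a constant $\theta<1$;
\item $\Xi^*$ is bounded;
\item only finitely many $x\in\cL$ have $x$ and $x^*$ in given bounded sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the automorphism of $\Gamma\otimes\R$ induced by $\Lambda$, and let $p:\Gamma\otimes\R\to\R^n$ be induced by inclusion. Since $\Lambda\Gamma$ has finite index in $\Gamma$, we have $\cL\subset\Gamma\otimes\Q$. Take $L$ from (4) of Theorem \ref{tools}. The linear maps $pL-I$ and $ML-L\Lambda$ are bounded on the relatively dense set $\Xi$, so they vanish. For $x\in\cL$ put $x^\circ:=x\otimes1-Lx\in\ker p$. Then $(\Lambda x)^\circ=Mx^\circ$, and $\Xi^\circ$ is bounded and spans $\ker p$.

We claim that $M$ contracts $\ker p$. Let $\psi\ne0$ be a complex linear functional on $\ker p$ with $\psi M=\mu\psi$, and choose $x\in\Xi$ with $\psi(x^\circ)\ne0$. For some $k$, the patch $\Phi^k(\rho_1)$ contains two tiles $\rho_1+u$ and $\rho_1+u+\Lambda x$. So every sum $\sum_{l<N}\Lambda^{kl}(u+\epsilon_l\Lambda x)$ with $\epsilon_l\in\{0,1\}$ lies in $\cM_1$. Taking differences and applying $\psi$, we see that the sums $\sum_{l<N}\epsilon_l\mu^{kl}$ are uniformly bounded. Hence $|\mu|<1$.

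Choose $\theta\in(\frac12,1)$ and a norm on $\ker p$ with $\|Mw\|\le\theta\|w\|$. Let $P$ be the separated completion of $\cL$ for $\|x\|:=\inf\{2^{-k}:k\in\Z,\ x\in\Lambda^k\Gamma\}$, and let $\hat x$ denote the image of $x$ in $P$. This group is locally compact. Put $x^*:=(x^\circ,\hat x)$, let $H$ be the closure of $\cL^*$ in $\ker p\times P$, and let $A$ be induced by $\Lambda$. With $d(h_1,h_2):=\min(1,\|h_1\|+\|h_2\|)$, define
$$|h|:=\sup_{k\in\Z}\theta^{-k}d(A^kh).$$
This is finite, symmetric and subadditive, it gives the topology of $H$, its closed balls are compact, and $|Ah|=\theta|h|$. Statement (2) is clear. If $x$ and $x^*$ are bounded, then $x$ lies in a fixed lattice $\Lambda^{-k}\Gamma$ of $\Gamma\otimes\R$, and $x\otimes1=Lx+x^\circ$ is bounded. This gives (3).
\end{proof}

The {\em windows} of $\Phi$ are the compact sets $R_i:=\overline{\cM_i^*}$. They satisfy
\begin{equation}\label{seteq}
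R_i=\bigcup_j\,(D_{ij}^*+AR_j).
\end{equation}
Let $\T$ be the quotient of $\R^n\times H$ by the discrete subgroup $\{(x,-x^*):x\in\cL\}$, and write $[v,h]$ for its points. For $h\in H$ define a collection of tiles by
$$\cS(h):=\{\rho_i+y:\ y\in\cL,\ h+y^*\in R_i\}.$$
Note that $\cS(h)-x=\cS(h+x^*)$ for $x\in\cL$. Call $h$ {\em generic} if it lies in none of the sets $\partial R_i+\cL^*$. By Baire's theorem the generic points are dense.

\begin{lemma}\label{fibers}
The rule $T_0-v\mapsto[v,0]$ extends to a continuous surjection $g:\OP\to\T$, and:
\begin{enumerate}
\item $\cS(h)$ is the union of the tilings in $g^{-1}([0,h])$;
\item $g$ is the maximal equicontinuous factor map;
\item each window is the closure of its interior;
\item if $cr(\Phi)=1$ and $h$ is generic, then $\cS(h)$ is a single tiling.
\end{enumerate}
\end{lemma}

\begin{proof}
If $T_0-v$ and $T_0-v'$ agree on a large ball about $0$, then $v-v'\in\Lambda^k\Xi$ with $k$ large, by locality of $\Phi^{-1}$. So $[v-v',0]=[0,(v-v')^*]$ is small, and the rule is uniformly continuous. The image of the extension is compact and dense. Clearly $g(T-v)=g(T)+[v,0]$, and $g(T)=[v,h]$ implies $g(\Phi(T))=[\Lambda v,Ah]$.

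(1) The tilings that contain $\rho_i$ are the limits of tilings $T_0-x$ with $x\in\cM_i$. So their image under $g$ is $\{[0,h]:h\in R_i\}$. Hence $\rho_i+y$ belongs to a tiling over $[0,h]$ if and only if $[y,h]$ lies in that set. This says that $y\in\cL$ and $h+y^*\in R_i$.

(2) Let $f$ be a continuous eigenfunction, with $f(T-v)=\chi(v)f(T)$ and $|f|=1$. If two tilings share a patch that contains a large ball, wherever it is centered, then their $f$-values are close. It follows that $\chi(\Lambda^kx)\to1$ for $x\in\Xi$, and so for all $x\in\cL$. Suppose that $g(T)=g(T')=[0,h]$. Choose tiles $\rho_i+y\in\Phi^{-k}(T)$ and $\rho_j+y'\in\Phi^{-k}(T')$ that contain the origin. By (1) and Lemma \ref{internal}, $y-y'$ lies in a finite subset of $\cL$ that does not depend on $k$. Each of $T-\Lambda^ky$ and $T'-\Lambda^ky'$ shares a $k$-fold inflated tile with $T_0$. Letting $k\to\infty$ gives $f(T)=f(T')$. Every point of $\T$ is a translate of some $[0,h]$, so $f$ factors through $g$.

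(3) No $\cS(h)$ is empty, so countably many translates of windows cover $H$. Thus some window has interior. By \eqref{seteq} they all do, and iterating \eqref{seteq} shows that their interiors are dense in them.

(4) Otherwise $\cS(h)$ contains two distinct tiles whose interiors meet. As $h$ is generic, both belong to $\cS(h')$ for all $h'$ near $h$. Since $\cL^*$ is dense, every orbit in $\T$ contains such a point $[0,h']$. So no fiber is a singleton.
\end{proof}

\section{Stacks and Germs}

A {\em cone} is a set $C\subset H$ that is the closure of its interior and satisfies $A^qC=C$ for some $q\ge1$. A cone is determined by its germ at $0$. The cones $\emptyset$ and $H$ are {\em trivial}; every other cone has $0$ on its boundary. We say that $C$ {\em occurs in $R$ at $h$} if $R-h$ and $C$ agree near $0$. The stabilizer $\Stab(C):=\{y:C+y=C\}$ is a closed subgroup, and $A^q\Stab(C)=\Stab(C)$.

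Say that a closed set $R\subset H$ {\em has a switch} if there are $q\ge1$, $t\in\cL^*$, and a bounded family of points $h_\epsilon$, $\epsilon\in\{0,1\}^{\N}$, such that for all $l\ge0$
$$h_\epsilon+A^{ql}t\in int(R)\ \text{ if }\epsilon_l=1,\qquad h_\epsilon+A^{ql}t\notin R\ \text{ if }\epsilon_l=0.$$

\begin{lemma}\label{switch}
If a window $R_i$ has a switch, then it has uncountably many germs. If also $cr(\Phi)=1$, then $\OP$ is not tame.
\end{lemma}

\begin{proof}
Since $A^{ql}t\to0$, the germ of $R_i$ at $h_\epsilon$ determines all but finitely many terms of $\epsilon$. This proves the first statement.

Write $t=x^*$ and $x_l:=\Lambda^{ql}x$. Let $Z$ be a closed ball that contains all the points $h_\epsilon+x_l^*$ in its interior, and let $Y$ be the compact set of tilings that lie over points $[0,h]$ with $h\in Z$. By Lemmas \ref{internal} and \ref{fibers}, the positions of tiles in members of $Y$ lie in one locally finite subset of $\R^n$. So $Y_1:=\{T\in Y:\rho_i\in T\}$ and $Y_0:=Y\setminus Y_1$ are both closed. Given $\epsilon$ and $N$, take $h$ generic and close to $h_\epsilon$. Then $T:=\cS(h)$ is a tiling, and $T-x_l=\cS(h+x_l^*)\in Y_{\epsilon_l}$ for $l\le N$. In particular the $x_l$ are distinct, and they form an infinite independence set.
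\end{proof}

The next lemma is the dichotomy on which the rest depends.

\begin{lemma}\label{rigid}
Suppose that a cone $C$ occurs in itself at a point $y\notin\Stab(C)$. Then every closed set in which $C$ occurs has a switch.
\end{lemma}

\begin{proof}
The sets $C$ and $C-y$ are different, and each is the closure of its interior. So there are $t\in\cL^*$ and $\eta>0$ such that one of the balls $B_\eta(t)$, $B_\eta(t+y)$ lies in $C$ and the other misses $C$. Put $b:=|y|+|t|+\eta$. Choose $q$ with $A^qC=C$, so large that $\theta^qb<\eta/2$ and that $C-y$ agrees with $C$ on $A^qB_b(0)$. The maps
$$f_0(z):=A^qz,\qquad f_1(z):=y+A^qz$$
take $B_b(0)$ into itself. For $z$ in this ball, $f_0(z)\in C\Longleftrightarrow z\in C\Longleftrightarrow f_1(z)\in C$.

Let $h_\epsilon:=\sum_{l\ge0}\epsilon_lA^{ql}y$, and let $\sigma$ denote the shift on sequences. Then $h_\epsilon=f_{\epsilon_0}(h_{\sigma\epsilon})$ and $|h_\epsilon-\epsilon_0y|<\eta/2$. Therefore
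$$h_\epsilon+A^{ql}t=f_{\epsilon_0}\circ\cdots\circ f_{\epsilon_{l-1}}(h_{\sigma^l\epsilon}+t),\qquad h_{\sigma^l\epsilon}+t\in B_\eta(t+\epsilon_ly)\subset B_b(0).$$
So $h_\epsilon+A^{ql}t$ is interior to $C$ for one value of $\epsilon_l$ and outside $C$ for the other. After exchanging the two symbols if necessary, this is a switch for $C$. If $C$ occurs in $R$ at $h$, then for large $k$ the points $h+A^{qk}h_\epsilon$ and the vector $A^{qk}t$ form a switch for $R$.
\end{proof}

We now introduce stacks. A {\em path} $\pi$ of length $k$ from $i$ to $j$ consists of types $i=i_0,\ldots,i_k=j$ and vectors $u_l\in D_{i_li_{l+1}}$. Put
$$x_\pi:=\sum_{l<k}\Lambda^lu_l,\qquad f_\pi(y):=x_\pi^*+A^ky.$$
The paths of length $k$ from $i$ to $j$ list the tiles $\rho_i+x_\pi$ of type $i$ in $\Phi^k(\rho_j)$. Concatenation of paths corresponds to composition of the maps $f_\pi$. By \eqref{seteq}, $R_i$ is the union of the sets $f_\pi(R_j)$ over all $j$ and all such paths. Fix an open ball $B$ about $0$ in $H$ that contains the windows, so large that $f_\pi(\overline B)\subset B$ for every nonempty path.

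The {\em stack} of $\pi$ is the set of tiles $\tau\in\bigcup_{y\in B}\cS(y)$ such that $\Phi^k(\tau)$ contains the tile $\rho_i+x_\pi$ of $\Phi^k(\rho_j)$. The {\em picture} of $\pi$ is
$$E(\pi):=\{y\in B:f_\pi(y)\in R_i\}.$$

\begin{lemma}\label{stacks}
There are only finitely many pictures.
\end{lemma}

\begin{proof}
Every tile $\rho_{j'}+c$ in the stack of $\pi$ overlaps $\rho_j$, so $c$ is bounded. Also $c^*\in R_{j'}-B$ is bounded. By (3) of Lemma \ref{internal}, there are only finitely many stacks.

It remains to see that the stack determines the picture. The tiles $\tau$ with $\rho_i+x_\pi\in\Phi^k(\tau)$ are those of the form $\rho_{j'}+\Lambda^{-k}(x_\pi-x_{\pi'})$, where $\pi'$ is a path of length $k$ from $i$ to $j'$. Such a tile belongs to $\cS(y)$ exactly when $f_\pi(y)\in f_{\pi'}(R_{j'})$. So $E(\pi)$ is the set of $y\in B$ for which $\cS(y)$ contains a tile of the stack.
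\end{proof}

Call a picture $E$ {\em recurrent} if $E=E(\pi)=E(\pi\pi')$ for some $\pi$ and some nonempty $\pi'$. In that case
\begin{equation}\label{loop}
f_{\pi'}(y)\in E\Longleftrightarrow y\in E\qquad(y\in B).
\end{equation}
For each recurrent $E$ fix one such $\pi'$. Let $q_E$ be its length, and let $p_E\in B$ be the fixed point of $f_{\pi'}$. By \eqref{loop} there is a unique set $C_E$ with $A^{q_E}C_E=C_E$ that agrees with $E-p_E$ on $B-p_E$. It is a cone, by (3) of Lemma \ref{fibers}.

\begin{prop}\label{finite}
Suppose that $R_i$ has no switch, and let $h\in R_i$. Then there are a recurrent picture $E$ and a path $\pi$ from $i$, of length $k$ say, such that $A^kC_E$ occurs in $R_i$ at $h$. Moreover $h=f_\pi(p_E+y)$, where $y$ is a limit of elements of $\Stab(C_E)$ of the form $f_{\pi'}(p_E)-p_E$. In particular, $R_i$ has only finitely many germs.
\end{prop}

\begin{proof}
By \eqref{seteq} there is an infinite path from $i$ such that $h\in f_{\pi}(R_j)$ for each of its initial segments $\pi$, where $j$ is the last type of $\pi$. By Lemma \ref{stacks}, infinitely many initial segments have the same picture $E$, which is then recurrent. Among them choose $\pi,\pi\pi_1,\pi\pi_2,\ldots$ with increasing lengths that are all congruent modulo $q_E$.

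Each $f_{\pi_l}$ satisfies \eqref{loop}, and its linear part is a power of $A^{q_E}$. So $C_E$ occurs in $E$ at $f_{\pi_l}(p_E)$. That is, $C_E$ occurs in itself at $y_l:=f_{\pi_l}(p_E)-p_E$. The cone $A^kC_E$ occurs in $R_i$ at $f_\pi(p_E)$. Applying Lemma \ref{rigid} to this cone, we get $y_l\in\Stab(C_E)$.

The points $p_E+y_l$ converge to $f_\pi^{-1}(h)=:p_E+y$, which lies in a window and hence in $B$. Since the stabilizer is closed, $C_E-y=C_E$. Thus $C_E$ occurs in $E$ at $p_E+y$, and $A^kC_E$ occurs in $R_i$ at $h$. There are finitely many cones $A^kC_E$, and at points outside $R_i$ the germ is empty.
\end{proof}

Continue to suppose that $R_i$ has no switch. Choose $q$ so that $\alpha:=A^q$ preserves all the cones that occur in $R_i$, and let $C$ be one of them. Using $\alpha$ to move points toward $0$, we see that every germ of $C$ is the germ of a cone that occurs in $R_i$. For the same reason, if $C'$ occurs in $C$ at $y$, then every cone that occurs in $C'$ occurs in $C$ at points arbitrarily close to $y$.

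Define the {\em rank} of $C$ to be the number of cones that occur in it. If $C'$ occurs in $C$ at $y\notin\Stab(C)$, then $C$ does not occur in $C'$. Otherwise $C$ would occur in itself at points tending to $y$, and by Lemma \ref{rigid} these would lie in the closed set $\Stab(C)$. Hence:
\begin{equation}\label{rank}
\text{cones that occur in $C$ outside $\Stab(C)$ have smaller rank than $C$.}
\end{equation}

Given $t_1,\ldots,t_N\in H$, a {\em pattern} of $C$ is a set of the form $\{r:h+t_r\in C\}$ with $h\in H$. Let $\Pi_C(N)$ be the largest number of patterns, over all choices of the $t_r$.

\begin{lemma}\label{poly}
If $R_i$ has no switch and $C$ is a cone that occurs in $R_i$, then $\Pi_C$ is bounded by a polynomial.
\end{lemma}

\begin{proof}
We use induction on the rank, and may assume that $C$ is nontrivial. Let $\|z\|$ be the distance from $z$ to $\Stab(C)$, and put $\kappa:=\theta^q$, so that $\|\alpha z\|=\kappa\|z\|$. Define $e(z)\in\Z\cup\{\infty\}$ by $\kappa^{e(z)+1}<\|z\|\le\kappa^{e(z)}$, with $e(z)=\infty$ if $\|z\|=0$.

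The set $\mathcal K:=\{z:\kappa/2\le\|z\|\le2\}$ is compact modulo $\Stab(C)$. Any cone that occurs in $C$ is locally invariant under $\Stab(C)$, and hence globally invariant, by scaling. So $\mathcal K$ is covered by open $\|\cdot\|$-balls $U_1,\ldots,U_s$, with centers $y_1,\ldots,y_s\in\mathcal K$, such that $C$ agrees on $U_l$ with $y_l+C_l$ for a cone $C_l$. By \eqref{rank}, each $\Pi_{C_l}$ is polynomially bounded. Choose $\delta>0$ so that any set of $\|\cdot\|$-diameter at most $4\delta$ that meets $\mathcal K$ lies in some $U_l$. Choose $J\ge1$ with $\kappa^J\le\delta$, and a finite $\delta$-net $W$ for $\{z:\|z\|\le1\}$.

Fix $t_1,\ldots,t_N$. At the cost of a factor $N$, we count only those $h$ for which $\|h+t_r\|$ is least at a prescribed index. After a translation, this means that $\|h\|\le\|h+t_r\|$ for all $r$. The points with $\|h\|=0$ give a single pattern, so suppose $\|h\|>0$. Then $\|h+t_r\|$ is within a factor $2$ of $\max(\|h\|,\|t_r\|)$. Putting $e_r:=\min(e(h),e(t_r))$, we get
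$$z_r:=\alpha^{-e_r}(h+t_r)\in\mathcal K.$$

Sort these $h$ into classes according to two pieces of data:
\begin{enumerate}
\item the numbers $e(h)-e(t_r)$, $1\le r\le N$, truncated to $[-J,J]$;
\item a point $w\in W$ within $\delta$ of $\alpha^{-e(h)}h$.
\end{enumerate}
Each truncated number is monotone in $e(h)$ and has at most $2J$ jumps. So there are at most $(2JN+1)\,\sharp W$ classes.

As $h$ runs over one class, $z_r$ stays within $2\delta$ of a fixed point. Indeed, if $e(t_r)\le e(h)-J$, it is within $\delta$ of $\alpha^{-e(t_r)}t_r$. If $e(t_r)\ge e(h)+J$, it is within $2\delta$ of $w$. In the remaining case the class determines $e(h)$, and $z_r$ is within $\delta$ of $\alpha^{e(h)-e_r}w+\alpha^{-e_r}t_r$. So there is an index $l=l(r)$, depending only on $r$ and the class, with $z_r\in U_l$. Since $C$ and $C_l$ are $\alpha$-invariant,
$$h+t_r\in C\Longleftrightarrow h+t_r-\alpha^{e_r}y_l\in C_l.$$

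Fix $l$. The class determines which $r$ have $e(t_r)<e(h)$. For those $r$, the right side describes a pattern of $C_l$ on the fixed points $t_r-\alpha^{e(t_r)}y_l$, with parameter $h$. For the others, it describes a pattern of $C_l$ on the points $t_r$, with parameter $h-\alpha^{e(h)}y_l$. Hence
$$\Pi_C(N)\le N\Big(1+(2JN+1)\,\sharp W\prod_{l=1}^s\Pi_{C_l}(N)^2\Big).\qedhere$$
\end{proof}

We now drop the standing assumption on $\Xi$. By (2) of Theorem \ref{tools}, the windows are defined whenever the spectrum is pure discrete.

\begin{theorem}\label{main}
Let $\Phi$ be a primitive, non-periodic substitution of $\R^n$ with finite local complexity. The following are equivalent:
\begin{enumerate}
\item $\OP$ is tame;
\item $\OP$ has pure discrete spectrum and each window has finitely many germs;
\item $\OP$ has pure discrete spectrum and each window has countably many germs;
\item $\OP$ is null.
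\end{enumerate}
\end{theorem}

\begin{proof}
If $\OP$ is tame, Theorem \ref{tools} gives pure discrete spectrum, the Meyer property, and $cr(\Phi)=1$. By Lemma \ref{switch} no window has a switch, and (2) follows from Proposition \ref{finite}. The implications (2)$\Rightarrow$(3) and (4)$\Rightarrow$(1) are trivial.

Assume (3). Again $cr(\Phi)=1$, and by Lemma \ref{switch} no window has a switch. We first show that, for any $t_1,\ldots,t_N\in H$,
\begin{equation}\label{count}
\sharp\big\{\{r:h+t_r\in R_i\}:h\in R_1\big\}\ \text{ is bounded by a polynomial in }N,
\end{equation}
uniformly in the $t_r$. By Proposition \ref{finite} and compactness, $H$ is covered by the complement of $R_i$ and finitely many other open sets, on each of which $R_i$ agrees with a translate of a cone. Split $R_1$ into finitely many pieces so small that every translate of a piece lies in one set of this cover. For $h$ in a given piece, the set in \eqref{count} is determined by a bounded number of patterns of cones. So \eqref{count} follows from Lemma \ref{poly}.

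Let $Y_0,Y_1$ be disjoint closed subsets of $\OP$, and choose open neighborhoods $O_0,O_1$ with disjoint closures. There are $a,\eta>0$ such that, if $T\in O_0$, $T'\in O_1$ and $|v|\le\eta$, then $T-v$ and $T'$ do not agree on $B_a(0)$. Fix a generic $h_1$. The orbit of the tiling $\cS(h_1)$ is dense. Tiles of type $1$ are relatively dense in it, so there is $a_0$ such that every member of this orbit has the form $\cS(h)-v$, with $h\in R_1$ generic and $|v|\le a_0$. Split the ball $|v|\le a_0$ into finitely many pieces of diameter at most $\eta$.

Suppose that $\{v_1,\ldots,v_N\}$ is an independence set for $Y_0,Y_1$. Then for each $\epsilon\in\{0,1\}^N$, some such tiling satisfies $\cS(h)-v-v_r\in O_{\epsilon_r}$ for all $r$. The sequence $\epsilon$ is determined by the piece that contains $v$, together with the tiles of $\cS(h)$ that meet the balls $B_{a+a_0}(v_r)$. These tiles have the form $\rho_i+y$ with $y\in\cL$ and $y^*\in R_i-R_1$. By (3) of Lemma \ref{internal}, such $y$ form a uniformly discrete set, so there are $O(N)$ candidates in all. A candidate is present exactly when $h+y^*\in R_i$. By \eqref{count}, $2^N$ is at most a fixed polynomial in $N$. So $N$ is bounded, and $\OP$ is null.
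\end{proof}

\section{Self-similar and One-dimensional Substitutions}

Suppose now that $\Lambda=\lambda I$ with $\lambda>1$, and that $\OP$ has pure discrete spectrum. By (5) of Theorem \ref{tools}, $\lambda$ is a Pisot number. So its powers all generate the same field $K:=\Q(\lambda)$, of degree $d$ say. The group $\Gamma\otimes\Q$ is a vector space over $K$. In the proof of Lemma \ref{internal}, the eigenvalue $\lambda$ of $M$ has multiplicity $n$, so this vector space has dimension $n$, and we identify it with $K^n$.

Let $K_\lambda$ be the product of the completions of $K$ at the places where $\lambda$ has absolute value less than one. As a group,
$$K_\lambda=\R^{d-1}\times P_\lambda,$$
where $P_\lambda$ is totally disconnected. It is trivial if $\lambda$ is a unit and has no isolated points otherwise. The group $\ker p\times P$ of Lemma \ref{internal} is $K_\lambda^n$, and $x\mapsto x^*$ extends to the diagonal embedding of $K^n$. By strong approximation, $\Z[\lambda^q,\lambda^{-q}]$ is dense in $K_\lambda$ for every $q\ge1$. In particular, $H=K_\lambda^n$. By a {\em rational subspace} of $H$ we mean a closed subgroup $K_\lambda V^*$, where $V$ is a $K$-subspace of $K^n$.

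\begin{prop}\label{flat}
Suppose that $\Phi$ is self-similar and $\OP$ is tame. Then the stabilizer of every cone that occurs in a window is a rational subspace. The boundaries of the windows lie in finitely many sets $z+U+\cL^*$, with $z\in H$ and $U$ a proper rational subspace.
\end{prop}

\begin{proof}
No window has a switch. Let $C\ne\emptyset$ be a cone that occurs in $R_i$ at $h_0$, and put $V:=\{x\in K^n:x^*\in\Stab(C)\}$. The stabilizer is closed and invariant under $\lambda^{\pm q}$ for some $q$. So $V$ is a $K$-subspace, and $U:=K_\lambda V^*\subset\Stab(C)$. The subspace $V$ is unchanged if $C$ is replaced by $A^kC$.

Each $p_E$ solves an equation $p_E=x^*+\lambda^{q_E}p_E$ with $x\in\cL$. Hence $p_E\in(K^n)^*$, and the points $\lambda^kp_E$, $k\ge0$, fall into finitely many cosets of $\cL^*$. In Proposition \ref{finite} the points $f_{\pi'}(p_E)-p_E$ lie in $(K^n)^*$. So every point at which $C$ occurs in $R_i$ belongs to one of finitely many sets $\lambda^kp_E+U+\cL^*$. If $C$ is nontrivial, then $U\ne H$. This proves the second statement.

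The cone $C$ occurs at $h_0+y$ for all small $y\in\Stab(C)$. So a neighborhood of $0$ in $\Stab(C)$ is covered by countably many cosets of $U$. By Baire's theorem $U$ is open in $\Stab(C)$. Both groups are invariant under $\lambda^{\pm q}$, so they are equal.
\end{proof}

The following arithmetic restriction is in the spirit of Bowen's theorem that Markov partitions of the three-torus are not smooth (\cite{Bo}).

\begin{theorem}\label{dilation}
If $\Phi$ is self-similar with dilation $\lambda$ and $\OP$ is tame, then $\lambda$ is an integer or a quadratic unit.
\end{theorem}

\begin{proof}
Suppose that $d\ge2$. Then $H$ contains a line through each of its points, so the compact set $R_1$ has nonempty boundary. Among the nontrivial cones that occur in $R_1$, let $C$ have least rank. By \eqref{rank}, only trivial cones occur in $C$ outside $\Stab(C)$. So $\partial C=\Stab(C)$. By Proposition \ref{flat},
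$$H/\Stab(C)\simeq K_\lambda^c=\R^{c(d-1)}\times P_\lambda^c$$
for some $c\ge1$. The indicator function of $C$ descends to a function $\phi$ on this group that is locally constant except at $0$.

Suppose that $c(d-1)\ge2$ or $P_\lambda\ne0$. For $w\ne0$, $\phi$ is constant on the connected set $\R^{c(d-1)}\times\{w\}$. It is also constant on $(\R^{c(d-1)}\setminus\{0\})\times\{0\}$. In the first case this set is connected. In the second, $\phi(a,0)=\phi(a,w)=\phi(a',w)=\phi(a',0)$ for nonzero $a,a'$ and all small $w\ne0$. Comparing with one fixed point $(a,0)$, we find that $\phi$ is constant on a punctured neighborhood of $0$. Since $C$ is the closure of its interior, $0\notin\partial C$, which is a contradiction. So $d=2$ and $\lambda$ is a unit.
\end{proof}

Call an orbit in $\T_{max}$ {\em singular} if the fibers of $g$ over it have more than one point. For substitutions of constant length, the next result is due to \cite{FKY} and, as regards nullness, to \cite{GK}.

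\begin{corollary}\label{one}
Let $\Phi$ be a one-dimensional substitution with Pisot dilation. Then $\OP$ is tame (equivalently, null) $\Longleftrightarrow$ there are finitely many singular orbits $\Longleftrightarrow$ there are countably many singular orbits.
\end{corollary}

\begin{proof}
The return vectors form a Meyer set, since their Galois conjugates are bounded, so Lemma \ref{fibers} applies. Orbits in $\T$ correspond to cosets of $\cL^*$ in $H$, and there are uncountably many of them.

If $\OP$ is tame, then $cr(\Phi)=1$, and the only proper rational subspace is $0$. By Proposition \ref{flat} the non-generic points form finitely many cosets. By (4) of Lemma \ref{fibers}, all other orbits are non-singular.

Conversely, suppose that only countably many orbits are singular. Then $cr(\Phi)=1$. If $h\in\partial R_i$, some tiling over $[0,h]$ contains $\rho_i$. Another does not, namely a limit of tilings $\cS(h')$ with $h'\notin R_i$ generic and $h'\to h$. So $\partial R_i$ is countable, and (3) of Theorem \ref{main} holds.
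\end{proof}

\begin{example}
Every dilation allowed by Theorem \ref{dilation} occurs. For an integer $k\ge2$, take $a\mapsto a^{k-1}b,\ b\mapsto a^k$. For the Pisot unit of trace $k\ge1$ and norm $-1$, take $a\mapsto a^kb,\ b\mapsto a$. For the one of trace $k\ge3$ and norm $1$, take $a\mapsto a^{k-1}b,\ b\mapsto a^{k-2}b$. The first substitution is Toeplitz and the others are Sturmian, and each has one singular orbit. Products give tame examples in every dimension.
\end{example}

\begin{example}
When $\lambda$ is a quadratic unit, $H=\R^n$, and the boundary of a window of a tame space lies in countably many hyperplanes. The tiling spaces of the hat monotile family are conjugate, up to linear changes of coordinates, to a self-similar one (\cite{BGS}). Its windows have boundary of Hausdorff dimension greater than one (\cite{BGG}). So these spaces are not tame, although their spectrum is pure discrete.
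\end{example}

A primitive symbolic substitution is of {\em Pisot type} if all eigenvalues of its matrix, other than the Perron--Frobenius eigenvalue $\lambda$, lie strictly inside the unit circle.

\begin{corollary}\label{subshift}
If the subshift of a non-periodic substitution of Pisot type is tame, then it is null, and $\lambda$ is an integer or a quadratic unit. In particular, no such subshift with $\lambda$ of degree three or more is tame.
\end{corollary}

\begin{proof}
By \cite{CS}, the suspension of the subshift with a suitable constant roof is conjugate to $\OP$. Each element of the Ellis semigroup of the suspension is determined by a real number and an element of the Ellis semigroup of the subshift. So if the subshift is tame, the former semigroup has cardinality at most $2^{\aleph_0}$, and $\OP$ is tame. Now apply Theorems \ref{main} and \ref{dilation}. An independence set for the subshift is also one for the suspension, so the subshift is null.
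\end{proof}

\end{document}
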